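\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sign}}

\title{Generative Adversarial Networks:\\ Sharp Conditions for the Mean Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which laws $\rho$ of the generator's initial output weights guarantee a mean field description of Wasserstein-GAN training. Delgadino, Suassuna and Cabrera bounded the mean squared error of this description by $C/N$ when $\rho$ has a double exponential moment. For sigmoid networks, in every dimension, we show that this bound holds for all data and all time horizons if and only if $\rho$ has all exponential moments. The error tends to zero for all data if and only if $\int_1^\infty R^{-2}\log\rho(|\alpha|>R)\,dR=-\infty$, and the same condition characterizes uniqueness for the mean field equations. When it fails, the sampling noise can be amplified to order one in an arbitrarily short time. The sufficiency statements hold for every activation bounded in $C^2$.
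\end{abstract}

\section{Introduction}

A Generative Adversarial Network \cite{Good} learns to sample from a distribution $P_*$ on $\R^K$ by training two networks at once. The generator maps Gaussian noise in $\R^L$ to synthetic samples, and the discriminator measures how far these are from the data. In the Wasserstein-GAN (WGAN) of \cite{ACB}, both are trained by stochastic gradient steps, and the weights of the discriminator are clipped to a box.

For networks with one hidden layer of large width $N$, it is natural to follow the distribution of the neurons. This mean field approach was developed for supervised learning in \cite{MMN,CB,RV,SS}. Delgadino, Suassuna and Cabrera \cite{DSC} carried it out for WGAN. They identified the limit as a pair of continuity equations and proved that it is well posed when the output weights $\alpha$ of the generator are sub-Gaussian. Their main theorem states that the expected squared $2$-Wasserstein distance between the algorithm and the solution with the same random initial data is at most $C/N$, provided that
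\begin{equation}\label{eq:double}
\E_{\mu_{in}}\big[e^{e^{\delta|\alpha|^2}}\big]<\infty\qquad\text{for some }\delta>0 .
\end{equation}
This excludes Gaussian weights. The difficulty is that a neuron with output weight $\alpha$ sees a vector field whose Lipschitz constant is of order $|\alpha|$.

Related results carry restrictions of the same kind. In supervised learning, the dimension-free estimates of Mei, Misiakiewicz and Montanari \cite{MMM} assume bounded initial output weights; see also \cite{DDFS} for quantitative propagation of chaos and \cite{GNS} for time-uniform bounds under contractivity. Petit, Poon and Peyr\'e \cite{PPP} recently proved well-posedness for a wide class of shallow models with sub-Gaussian initial data. For other particle systems with locally Lipschitz forces, mean field limits are obtained under exponential moment assumptions in \cite{BCC,Erny}. All these conditions are sufficient ones, and we know of no converse.

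Our contribution is to find the exact conditions for WGAN. Let $\rho$ be the initial law of $\alpha$. There are two thresholds:
\begin{gather}
\int e^{\lambda|\alpha|}\,d\rho<\infty\qquad\text{for every }\lambda>0,\label{eq:exp}\\
\int_1^\infty\frac{\log\rho(|\alpha|>R)}{R^2}\,dR=-\infty .\label{eq:log}
\end{gather}
Condition \eqref{eq:exp} gives the rate $1/N$, which is optimal. Condition \eqref{eq:log} gives uniqueness and convergence. Conversely, for \emph{every} law $\rho$ with finite second moment that violates one of these conditions, we construct a sigmoid WGAN for which the corresponding conclusion is false.

The converse is the main part of the paper. We build an equilibrium at which neurons of size $B$ leave a saddle at a rate proportional to $B$. The sampling noise displaces the largest neurons first. They push the next largest in the same direction, and so on. The total duration of this cascade is controlled by the integral in \eqref{eq:log}.

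Several of our tools are classical. We use the coupling of Sznitman \cite{Sz}, a truncation as in \cite{BCC}, and an Osgood type iteration in the spirit of Yudovich \cite{Yu}. Clipping is handled with the Skorokhod map, as in \cite{HOPST}. Confining neurons to a sublevel set of the first variation is an idea of \cite{CB}, developed in \cite{PPP}. The selection of solutions of an ill-posed equation by vanishing noise goes back to \cite{BB}.

\subsection{Outline of the paper}
Section~\ref{sec:setup} fixes the notation and states the results. Section~\ref{sec:example} constructs the unstable equilibrium. Section~\ref{sec:mf} proves stability estimates and Theorem~\ref{thm:wp}. Section~\ref{sec:approx} proves Theorem~\ref{thm:main}, and Section~\ref{sec:fail} proves Theorem~\ref{thm:converse}. Section~\ref{sec:concl} lists open questions. The appendix collects the facts we need about reflection.

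\section{Set up and main results}\label{sec:setup}

We work with the model of \cite{DSC}. Throughout, $\sigma\in C^2(\R)$ is bounded together with its first two derivatives, and $P_*$ has finite second moment. We write $\Nc$ for the standard Gaussian on $\R^L$, $\E_z$ for integration against $\Nc$, $\|\cdot\|$ for the norm of $L^2(\Nc)$, and $\bar z=(z,1)$.

\subsection{Neural networks}
A generator neuron $\theta$ consists of $K$ \emph{units} $(\alpha^j,w^j)\in\R\times\R^{L+1}$, and $\alpha=(\alpha^1,\dots,\alpha^K)$. A discriminator neuron is a point $\omega=(a,b,c)$ of $Q=[-1,1]\times[-1,1]^K\times[-1,1]$. Distributions $\mu$ and $\nu$ of neurons define
\[
G^j_\mu(z)=\int\alpha^j\sigma(w^j\cdot\bar z)\,d\mu,\qquad
D_\nu(x)=\int a\,\sigma(b\cdot x+c)\,d\nu,\qquad F=(\nabla D_\nu)\circ G_\mu .
\]
Note that $F$ is bounded in terms of $\sigma$ and $K$ only. The stochastic gradients are
\begin{align*}
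v^\Theta_F(\theta,z)&=-\Big(F^j(z)\,\sigma(w^j\cdot\bar z),\ \alpha^jF^j(z)\,\sigma'(w^j\cdot\bar z)\,\bar z\Big)_{1\le j\le K},\\
v^\Omega_G(\omega,z,x)&=\nabla_\omega\big[a\,\sigma(b\cdot G(z)+c)-a\,\sigma(b\cdot x+c)\big].
\end{align*}
Their averages over $z\sim\Nc$ and $x\sim P_*$ are denoted by $V^\Theta_F(\theta)$ and $V^\Omega_G(\omega)$.

\subsection{Training the parameters by SGD}
The generator has $N$ neurons and the discriminator has $M$. They are drawn independently from $\mu_{in}$ and $\nu_{in}\in\mathcal P(Q)$. We always assume that the $\alpha$-marginal $\rho$ of $\mu_{in}$ has finite second moment. Nothing is assumed about the inner weights $w^j$.

Fix a learning rate $h>0$ and an integer $n_c\ge1$, and put $\Delta t=h/N$. Let $G^n$ and $D^n$ be the networks at the start of round $n$. In this round the discriminator first makes $n_c$ steps
\[
\omega_l\leftarrow\operatorname{clip}\Big(\omega_l+\frac hM\,v^\Omega_{G^n}(\omega_l,z,x)\Big),\qquad 1\le l\le M,
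\]
where clip is the projection onto $Q$. Then the generator makes the step
\[
\theta_i^{n+1}=\theta_i^n+\Delta t\,v^\Theta_{F^n}(\theta_i^n,z^n),\qquad F^n=(\nabla D^{n+1})\circ G^n,\qquad 1\le i\le N.
\]
Each step uses fresh samples, shared by all neurons. We let $N,M\to\infty$ with $\gamma_c=n_cN/M$ fixed.

\begin{remark}
The proof in \cite{DSC} is written for simultaneous updates: $N=M$, $n_c=1$, $F^n=(\nabla D^n)\circ G^n$, and the same $z^n$ for both networks. All our proofs apply to this variant as well. About $F^n$ we use only that it is built from $G^n$ and one of $D^n,D^{n+1}$, and that it is known before $z^n$ is drawn.
\end{remark}

\subsection{Associated measures}
Let $t_n=n\Delta t$. We regard the parameters as right-continuous step functions $\theta_i(t),\omega_l(t)$. The generator step of round $n$ takes place at time $t_{n+1}$, and the discriminator steps at the times $t_n+m\Delta t/n_c$, $1\le m\le n_c$. The empirical measures are $\mu_N(t)$ and $\nu_N(t)$.

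The linear interpolation used in \cite{DSC} differs from ours by at most the increments of one round. In mean square this is $O(N^{-2})$ at a fixed time and $O(N^{-1})$ uniformly on $[0,T]$. Hence the results below hold for either choice.

\subsection{Identifying the limit}
With $G_t$ and $F_t$ built from $(\mu(t),\nu(t))$, the mean field system is
\begin{equation}\label{eq:pde}
\partial_t\mu+\nabla_\theta\cdot(\mu V^\Theta_{F_t})=0,\qquad
\partial_t\nu+\gamma_c\nabla_\omega\cdot(\nu\operatorname{Proj}_{\pi_Q}V^\Omega_{G_t})=0,
\end{equation}
where $\operatorname{Proj}_{\pi_Q}$ projects onto the tangent cone of $Q$. As in \cite{DSC}, a \emph{solution} is a curve that is the push-forward of its initial value by the characteristic flow it generates.

We compare the algorithm with two systems of neurons, both started from $\theta_i(0),\omega_l(0)$. The neurons $\hat\theta_i,\hat\omega_l$ follow the characteristics of the solution $(\hat\mu_N,\hat\nu_N)$ with initial data $(\mu_N(0),\nu_N(0))$. When the solution $(\mu,\nu)$ with initial data $(\mu_{in},\nu_{in})$ is unique, the independent neurons $\bar\theta_i,\bar\omega_l$ follow its characteristics. Put
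\[
\hat{\mathcal D}_N^2=\frac1N\sum_i\sup_{t\le T}|\theta_i-\hat\theta_i|^2+\frac1M\sum_l\sup_{t\le T}|\omega_l-\hat\omega_l|^2,
\]
and define $\bar{\mathcal D}_N$ in the same way. The error studied in \cite{DSC} is
\[
d_N(t)^2=d_2^2(\mu_N(t),\hat\mu_N(t))+d_2^2(\nu_N(t),\hat\nu_N(t)),
\]
where $d_2$ is the $2$-Wasserstein distance. Clearly $\sup_{t\le T}d_N(t)\le\hat{\mathcal D}_N$.

\subsection{Main results}
We begin with well-posedness. We use the convention $\log0=-\infty$, so that bounded $\alpha$ satisfies \eqref{eq:log}. In particular $(\hat\mu_N,\hat\nu_N)$ is always well defined.

\begin{theorem}\label{thm:wp}
System \eqref{eq:pde} has a global solution with initial data $(\mu_{in},\nu_{in})$. If \eqref{eq:log} holds, the solution is unique.
\end{theorem}

The next result replaces \eqref{eq:double} by a single exponential moment, and moves the supremum in time inside the expectation.

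\begin{theorem}\label{thm:main}
There is $\lambda_0>0$, depending only on $\sigma,K,L$, such that the following hold for every $T>0$.
\begin{enumerate}
\item[(i)] If $\int e^{\lambda_0T|\alpha|}\,d\rho<\infty$, there is $C$ independent of $N$ with
\[
\E\big[\hat{\mathcal D}_N^2+\bar{\mathcal D}_N^2\big]\le\frac CN .
\]
\item[(ii)] If \eqref{eq:log} holds, then $\E[\hat{\mathcal D}_N^2+\bar{\mathcal D}_N^2]\to0$.
\item[(iii)] Let $F_{in}$ be built from $(\mu_{in},\nu_{in})$. If $\Upsilon(z)=F^1_{in}(z)\int\sigma(w^1\cdot\bar z)\,d\mu_{in}$ is not constant, then $\liminf_N N\sup_{t\le T}\E\,d_N(t)^2>0$.
\end{enumerate}
\end{theorem}

Neither hypothesis can be weakened.

\begin{theorem}\label{thm:converse}
Let $\sigma(u)=1/(1+e^{-u})$, let $K,L\ge1$, and let $\rho$ be any law on $\R^K$ with finite second moment that violates \eqref{eq:exp}. There are $\mu_{in}$ with $\alpha$-marginal $\rho$ and finite second moment, a finitely supported $\nu_{in}$, and a compactly supported $P_*$, with the following properties.
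\begin{enumerate}
\item[(i)] For every $p>0$ there is $T<\infty$ such that $\limsup_N N^p\sup_{t\le T}\E\,d_N(t)^2=\infty$.
\item[(ii)] If $\rho$ also violates \eqref{eq:log}, there is $T_0>0$ such that $\limsup_N\E\,d_N(t)^2>0$ for every $t\in(0,T_0]$. Moreover, \eqref{eq:pde} has at least three solutions with initial data $(\mu_{in},\nu_{in})$.
\end{enumerate}
\end{theorem}

Together, the three theorems give the announced characterization.

\begin{corollary}
Let $\sigma$ be the sigmoid and fix $\rho$ with finite second moment. Call $(\mu_{in},\nu_{in},P_*)$ admissible if $\mu_{in}$ has $\alpha$-marginal $\rho$.
\begin{enumerate}
\item[(a)] We have $\sup_{t\le T}\E\,d_N(t)^2=O(1/N)$ for all admissible data and all $T$ if and only if \eqref{eq:exp} holds.
\item[(b)] We have $\sup_{t\le T}\E\,d_N(t)^2\to0$ for all admissible data and all $T$ if and only if \eqref{eq:log} holds. This is also equivalent to uniqueness for \eqref{eq:pde} for all admissible data.
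\end{enumerate}
\end{corollary}

\begin{remark}
Gaussian weights satisfy \eqref{eq:exp}. Laplace weights satisfy \eqref{eq:log} but not \eqref{eq:exp}; for them the rate $1/N$ holds for short times. Tails $\exp(-R/(\log R)^s)$ satisfy \eqref{eq:log} exactly when $s\le1$. Tails $\exp(-R^s)$ with $s<1$ violate it, although all their moments are finite.
\end{remark}

The comparison with the deterministic solution in \cite{DSC} has the rate $N^{-2/(K(L+2))}$, and that paper asks about convergence in a reproducing kernel Hilbert space. In that metric, and for the generated distribution, the exponent does not depend on the dimension.

\begin{corollary}\label{cor:dim}
Under the hypothesis of Theorem~\ref{thm:main}(i), let $\varphi$ be a bounded Lipschitz map into a Hilbert space, such as the feature map of a Gaussian kernel. Then for $t\le T$,
\[
\E\,d_2^2\big(G_{\mu_N(t)}\#\Nc,\,G_{\mu(t)}\#\Nc\big)+\E\Big|\int\varphi\,d(\mu_N(t)-\mu(t))\Big|^2\le\frac CN .
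\]
\end{corollary}

\begin{proof}
Let $\bar\mu_N$ be the empirical measure of the $\bar\theta_i$. With $\bar\mu_N$ in place of $\mu_N$, both terms are bounded by variances of averages of $N$ independent Hilbert-valued variables. Next, $|\int\varphi\,d(\mu_N-\bar\mu_N)|\le C\bar{\mathcal D}_N$. Finally, let $s_N=\frac1N\sum_i(1+|\alpha_i(0)|)^2$. Lemma~\ref{lem:lip} below gives
\[
\|G_{\mu_N}-G_{\bar\mu_N}\|^2\le Cs_N\min(1,\bar{\mathcal D}_N^2).
\]
The event $s_N>1+\E s_N$ has probability $O(N^{-2})$ by the fourth moment inequality, so it contributes $O(1/N)$. On its complement we apply Theorem~\ref{thm:main}(i).
\end{proof}

\section{An unstable equilibrium}\label{sec:example}

In this section $\sigma$ is the sigmoid and $\rho$ violates \eqref{eq:exp}. We construct the data of Theorem~\ref{thm:converse}.

\subsection{Choice of scales}
Let $\bar\rho$ be the sum of the laws of $|\alpha^1|,\dots,|\alpha^K|$. Then $\bar\rho([R,\infty))\ge\rho(|\alpha|>\sqrt KR)$.

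\begin{lemma}\label{lem:scales}
There are increasing sequences of positive integers $B_k$ and positive numbers $\ell_k$ such that, with $m_k=e^{-\ell_k}$, we have $\bar\rho([B_k,B_k+1))\ge m_k$ and
\[
B_k=o(B_{k+1}),\qquad \ell_k=o(\ell_{k+1}),\qquad \log B_k=o(\ell_k),\qquad \ell_k=O(B_k).
\]
If \eqref{eq:log} fails, we can also arrange that $\sum_k\ell_{k+1}/B_k<\infty$.
\end{lemma}

\begin{proof}
Some exponential moment of $\bar\rho$ is infinite. So for some $\lambda>0$ we have $\bar\rho([n,n+1))\ge e^{-\lambda n}$ for infinitely many integers $n$. Take a sparse sequence $B_k$ of these, and $\ell_k=\lambda B_k$.

Suppose now that \eqref{eq:log} fails. Then $H(R)=-\log\bar\rho([R,\infty))$ is finite, increases to infinity, and $H/R^2$ is integrable at infinity. Choose a nondecreasing integer-valued $\lambda(R)\ge2$, tending to infinity, such that $\lambda^2H/R^2$ is still integrable at infinity. Start from a large $B_1$ with $\bar\rho([B_1,B_1+1))=e^{-\ell_1}\in(0,1)$, and put $\lambda_0'=2$.

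Given $B_k$, let $\lambda_k'=\lambda(B_k)$, $R_k=\lambda_k'B_k$ and $H_k=H(R_k)$. By Chebyshev's inequality, half of the mass of $[R_k,\infty)$ lies below $Ce^{H_k/2}$. As $H_k$ is large, there is an integer $B_{k+1}\in[R_k,Ce^{H_k/2}]$ with $\bar\rho([B_{k+1},B_{k+1}+1))\ge e^{-2H_k}$. Define
\[
\ell_{k+1}=\lambda_k'H_k+\tfrac12\lambda_{k-1}'\ell_k .
\]
The mass bound and the three $o(\cdot)$ relations follow at once. For $k\ge2$,
\[
\frac{\ell_{k+1}}{B_k}\le\frac{(\lambda_k')^2H_k}{R_k}+\frac12\,\frac{\ell_k}{B_{k-1}}
\le2\int_{R_k}^{2R_k}\frac{\lambda^2H}{R^2}\,dR+\frac12\,\frac{\ell_k}{B_{k-1}} .
\]
The intervals $[R_k,2R_k)$ are disjoint, so $\sum_k\ell_{k+1}/B_k<\infty$. In particular $\ell_k=o(B_k)$.
\end{proof}

\subsection{The two networks}
Fix a bounded interval $J_0\not\ni0$ that is charged by the law of some $\alpha^j$. Discarding a few scales, we assume that $J_0\subset(-B_1,B_1)$. Let $w_0=(0,\dots,0,1)$ and $e_1=(1,0,\dots,0)$ in $\R^{L+1}$. To define $\mu_{in}$, draw $\alpha\sim\rho$ and assign the inner weights independently as follows.
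\begin{itemize}
\item If $\alpha^j\in J_0$, the unit is a \emph{background} unit, and $w^j=w_0\pm e_1$ with equal probabilities.
\item If $|\alpha^j|\in[B_k,B_k+1)$, then with probability $m_k/\bar\rho([B_k,B_k+1))$ the unit is \emph{active of level $k$}, and $w^j=\sgn(\alpha^j)\,w_0$.
\item Every other unit is \emph{dormant}, and $w^j=-\log(1+|\alpha^j|)\,w_0$.
\end{itemize}
Let $G_{in}=G_{\mu_{in}}$ and $P_*=G_{in}\#\Nc$. Only the background units depend on $z$, so
\[
\sum_jG^j_{in}(z)=g(z_1),\qquad g(s)=g_0+g_1\big(\sigma(1+s)+\sigma(1-s)\big),\qquad g_1\ne0 .
\]
The function $g$ is even, $g'\ne0$ on $(0,\infty)$, and $|g(s)-g(\infty)|\le Ce^{-|s|}$.

Let $\mathcal S$ be the linear span of the functions $s\mapsto\sigma(bs+c)$ with $|b|,|c|<1$. For $\mathsf D\in\mathcal S$ define the bounded even functions
\[
f=\mathsf D'\circ g,\qquad q=-\mathsf D''\circ g .
\]
Let $\phi$ be the standard Gaussian density on $\R$.

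\begin{lemma}\label{lem:disc}
There is $\mathsf D\in\mathcal S$ such that
\begin{enumerate}
\item[(a)] $f$ is orthogonal in $L^2(\phi)$ to $1$, $\sigma(1+s)$, $\sigma'(1+s)$ and $s\,\sigma'(1+s)$;
\item[(b)] $\int s^2f\phi\,ds>0$;
\item[(c)] $\int_s^\infty u\,q(u)\phi(u)\,du\ge\frac12\phi(s)$ for all $s\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the closure of the range of $g$. The closure of $\mathcal S$ in $C^2(J)$ contains $\partial_b^n\sigma(bs+c)|_{b=0}=s^n\sigma^{(n)}(c)$, hence all polynomials. So $\mathcal S$ is dense; this is the argument of \cite{LLPS}.

Let $\psi_1,\dots,\psi_p$ be a basis for the span of the even parts of the four functions in (a). They are bounded, so they remain independent after we add $\psi_{p+1}=s^2$. Since $g$ is a diffeomorphism on $(0,\infty)$, the continuous functionals $\mathsf L_i(\mathsf D)=\int(\mathsf D'\circ g)\psi_i\phi$ are linearly independent on $C^2(J)$. By density there are $\mathsf D_i\in\mathcal S$ with $\mathsf L_i(\mathsf D_{i'})=\delta_{ii'}$.

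For large $R$ let $q_R$ be the even continuous function that vanishes on $[0,R]$, equals $e^{(R+1/R)^2/2}$ on $[R+1/R,\infty)$, and is affine in between. Choose $\mathsf D_R\in C^2(J)$ with $-\mathsf D_R''\circ g=q_R$ and $\mathsf D_R'(g(0))=0$. For $s\ge0$,
\[
\int_s^\infty u\,q_R\,\phi\,du\ge e^{(R+1/R)^2/2}\phi\big(\max(s,R+1/R)\big)\ge\phi(s).
\]
Also $|\mathsf D_R'(g(s))|\le Ce^{R^2/2-R}\one_{|s|>R}$, so $|\mathsf L_i(\mathsf D_R)|\le CRe^{-R}$.

Take $R$ large, approximate $\mathsf D_R$ by an element of $\mathcal S$, and add a small combination of the $\mathsf D_i$. This gives $\mathsf D\in\mathcal S$ with $\mathsf L_1=\dots=\mathsf L_p=0<\mathsf L_{p+1}$ and $|q-q_R|\le\frac12$. Thus (a) and (b) hold, and (c) holds for $s\ge0$. Both sides of (c) are even in $s$.
\end{proof}

Multiply $\mathsf D$ by a small positive number, which only changes the constant in (c). Then there is a finitely supported $\nu_{in}\in\mathcal P(Q)$ with $D_{\nu_{in}}(x)=\mathsf D(x_1+\dots+x_K)$. Thus $F^j_{in}(z)=f(z_1)$ for every $j$. Define
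\[
\Phi(w)=\E_z\big[f(z_1)\,\sigma(w\cdot\bar z)\big],\qquad \chi(w)=\E_z\big[z_1q(z_1)\,\sigma(w\cdot\bar z)\big].
\]
Both functions are bounded with bounded derivatives. Both are odd in $w$, because $\sigma(-u)=1-\sigma(u)$.

Write $w=w_0+\beta e_1+w_\perp$ with $w_\perp\perp e_1$. Integration by parts in $z_1$ gives
\[
\Phi(w)=\beta\,\E_z[\tilde f(z_1)\sigma'(w\cdot\bar z)],\qquad \chi(w)=\beta\,\E_z[\tilde q(z_1)\sigma'(w\cdot\bar z)].
\]
Here $\tilde f(s)=\phi(s)^{-1}\int_s^\infty f\phi$ is bounded, and $\tilde q(s)=\phi(s)^{-1}\int_s^\infty uq\phi$ lies between two positive constants. As $\sigma'>0$, we obtain
\begin{equation}\label{eq:chi}
\sgn\chi=\sgn\beta,\qquad|\Phi|\le C|\chi|\le C'|\beta|,\qquad |\chi|\ge c|\beta|\quad\text{if }|w-w_0|\le1 .
\end{equation}
Moreover $\Phi$ is even in $\beta$. Hence $\Phi=\beta^2\Phi_1$ with $\Phi_1$ smooth, and
\begin{equation}\label{eq:kappa}
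\nabla^2\Phi(w_0)=-\kappa\,e_1\otimes e_1,\qquad \kappa=-\sigma''(1)\int s^2f\phi\,ds>0 .
\end{equation}

In the field $F_{in}$, a unit moves by $\dot\alpha=-\Phi(w)$ and $\dot w=-\alpha\nabla\Phi(w)$. Both $\Phi$ and $\nabla\Phi$ vanish on $\{\beta=0\}$, and at $w_0\pm e_1$ by Lemma~\ref{lem:disc}(a). Also $V^\Omega_{G_{in}}=0$ by the choice of $P_*$. Therefore \emph{$(\mu_{in},\nu_{in})$ is a stationary solution of \eqref{eq:pde}}. We measure the departure from it by
\[
\Pi[\mu]=\E_z\Big[z_1q(z_1)\sum_jG^j_\mu(z)\Big]=\int\sum_j\alpha^j\chi(w^j)\,d\mu,\qquad \Pi[\mu_{in}]=0 .
\]

\subsection{Motion of one unit}
Fix $\varrho\in(0,\frac12]$ so small that, in the box $\{|\beta|\le\varrho,\ |w_\perp|\le\varrho\}$,
\begin{equation}\label{eq:box}
\tfrac\kappa2\le-\partial_\beta\Phi/\beta\le2\kappa,\qquad|\nabla_{w_\perp}\Phi|\le\tfrac\kappa4|\beta| .
\end{equation}

\begin{lemma}\label{lem:unit}
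There are $c_0,c,C>0$ with the following property. Let $w$ be a Lipschitz curve with $w(0)=w_0$ and $\dot w=-a(t)(\nabla\Phi(w)+\mathsf e(t))$, where $a>0$. Let $\mathcal E(t)=\int_0^ta|\mathsf e|$, and let $\tau$ be the first time at which $w$ reaches the boundary of the box.
\begin{enumerate}
\item[(a)] If $t\le\tau$, then $\sup_{s\le t}|w(s)-w_0|\le2|\beta(t)|+3\mathcal E(t)$.
\item[(b)] If $t\ge\tau$ and $\mathcal E(t)\le c_0$, then $|\beta(\tau)|=\varrho$, and $|\chi(w)|\ge c$ on $[\tau,t]$. In particular $\beta$ keeps its sign on $[\tau,t]$.
\item[(c)] For all $t$, $|\chi(w(t))|\ge c\big(1\wedge\sup_{s\le t}|w(s)-w_0|\big)-C\mathcal E(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before $\tau$, \eqref{eq:box} gives, almost everywhere,
\[
\tfrac d{dt}|\beta|\ge a\big(\tfrac\kappa2|\beta|-|\mathsf e|\big),\qquad
|\dot w_\perp|\le a\big(\tfrac\kappa4|\beta|+|\mathsf e|\big)\le\tfrac12\tfrac d{dt}|\beta|+\tfrac32a|\mathsf e| .
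\]
So $|w_\perp|\le\frac12|\beta|+\frac32\mathcal E$, and $|\beta(s)|\le|\beta(t)|+\mathcal E(t)$ for $s\le t$. This proves (a).

If $c_0<\varrho/3$, the same bound forces $|\beta(\tau)|=\varrho$, so $\Phi(w(\tau))\le-\kappa\varrho^2/4$. At all times $\frac d{dt}\Phi(w)\le Ca|\mathsf e|$. For small $c_0$ we get $\Phi(w)\le-\kappa\varrho^2/8$ on $[\tau,t]$, and (b) follows from \eqref{eq:chi}.

If $\mathcal E(t)\le c_0$, part (c) follows from (a), (b) and \eqref{eq:chi}. Otherwise it is trivial for large $C$.
\end{proof}

\section{Properties of the mean field}\label{sec:mf}

We return to a general $\sigma$ and fix $T$. Constants $C_0$ depend only on $\sigma,K,L$. Constants $C$ may also depend on $T$, on the data, on the parameters of the algorithm, and on the number $\Lambda$ below, but never on $N$.

To treat the algorithm and the equation together, let the neurons be labelled by points $i$ and $l$ of two probability spaces. We write $\av\cdot$ for the average over labels. Let $\Gamma$ be the Skorokhod map of $Q$, recalled in the appendix. A \emph{trajectory with residual $\mathcal R$} is a family of right-continuous paths with left limits such that $|\alpha_i(t)-\alpha_i(0)|\le C_0t$ and
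\begin{equation}\label{eq:traj}
\begin{aligned}
\theta_i(t)&=\theta_i(0)+\int_0^tV^\Theta_{F_s}(\theta_i(s))\,ds+\mathcal R_i(t),\\
\omega_l&=\Gamma\Big(\omega_l(0)+\gamma_c\int_0^\cdot V^\Omega_{G_s}(\omega_l(s))\,ds+\mathcal R_l\Big).
\end{aligned}
\end{equation}
Here $G_s,F_s$ are built from the distributions of the neurons at time $s$. A solution of \eqref{eq:pde} gives a trajectory with zero residual, labelled by the initial positions. We put
\[
A_i=1+T+|\alpha_i(0)|,\qquad r=\sup_{t\le T}|\mathcal R(t)|,\qquad \mathbf r^2=\av{r_i^2}+\av{r_l^2},
\]
so that $|\alpha_i(t)|\le C_0A_i$.

\begin{lemma}\label{lem:lip}
Consider two families of neurons with the same labels, with $|\alpha_i|,|\alpha_i'|\le C_0A_i$, $A_i\ge1$ and $\av{A^2}\le\Lambda$. There is $\lambda_1$, depending only on $\sigma,K,L$, such that
\begin{align*}
|V^\Theta_F(\theta_i)-V^\Theta_{F'}(\theta_i')|&\le\lambda_1A_i\big(1\wedge|\theta_i-\theta_i'|+\|F-F'\|\big),\\
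|V^\Omega_G(\omega)-V^\Omega_{G'}(\omega')|&\le C\big(|\omega-\omega'|+\|G-G'\|\big),\\
|G(z)-G'(z)|&\le C_0|\bar z|\,\av{A(1\wedge|\theta-\theta'|)},\\
|F(z)-F'(z)|&\le C_0|G(z)-G'(z)|+C\av{|\omega-\omega'|}.
\end{align*}
Moreover $|v^\Theta_F(\theta_i,z)|\le C_0A_i|\bar z|$ and $|v_G^\Omega(\omega,z,x)|\le C(1+|x|)$.
\end{lemma}

\begin{proof}
For $\varsigma\in\{\sigma,\sigma'\}$ we have $|\varsigma(w\cdot\bar z)-\varsigma(w'\cdot\bar z)|\le C_0|\bar z|(1\wedge|w-w'|)$. Also $|\alpha_i-\alpha_i'|\le C_0A_i(1\wedge|\alpha_i-\alpha_i'|)$, and $|F|\le C_0$. This gives the first and third bounds.

On $Q$, the map $\nabla_\omega[a\sigma(b\cdot y+c)]$ is bounded by $C_0(1+|y|)$. Its derivatives in $\omega$ and in $y$ are bounded by $C_0(1+|y|^2)$ and $C_0(1+|y|)$. The map $\nabla_y[a\sigma(b\cdot y+c)]$ has derivatives bounded by $C_0(1+|y|)$ in $\omega$ and by $C_0$ in $y$. Since $|G|,|G'|\le C_0\av A$ and $P_*$ has finite second moment, the remaining bounds follow.
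\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Consider two trajectories with the same labels and initial values, and with $\av{A^2}\le\Lambda$. Let $r$ denote the sum of their residual bounds, and put
\[
X_i(t)=\sup_{s\le t}|\theta_i-\theta_i'|,\qquad W_l(t)=\sup_{s\le t}|\omega_l-\omega_l'| .
\]
\begin{enumerate}
\item[(i)] If $\av{A^2e^{2\lambda_1TA}}\le\Lambda$, then
$\av{X(T)^2}+\av{W(T)^2}\le C\big(\av{e^{2\lambda_1TA_i}r_i^2}+\av{r_l^2}\big)$.
\item[(ii)] Let $0\le H_0\le H_1\le\cdots$ satisfy $\sum_k2^{-k}H_k=\infty$, and let $\varepsilon>0$. There are $k_1$ and $\delta>0$, independent of the trajectories, with the following property. If $\mathbf r\le\delta$ and $\av{\one_{A>2^k}}\le2e^{-2H_k}$ for all $k\le k_1$, then $\av{(1\wedge X(T))^2}+\av{W(T)^2}\le\varepsilon^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e(t)=\av{A(1\wedge X)}+\av W$. By Lemma~\ref{lem:lip} and the properties of $\Gamma$, for $s\le t$,
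\begin{equation}\label{eq:XW}
\begin{aligned}
X_i(t)&\le X_i(s)+2r_i+A_i\int_s^t\big(\lambda_1(1\wedge X_i)+Ce\big),\\
W_l(t)&\le C\big(W_l(s)+r_l\big)+C\int_s^t(W_l+e).
\end{aligned}
\end{equation}

(i) Gronwall's inequality gives
\[
X_i(t)\le Ce^{\lambda_1TA_i}\Big(r_i+A_i\int_0^te\Big),\qquad W_l(t)\le C\Big(r_l+\int_0^te\Big).
\]
Inserting these in the definition of $e$ yields $e(t)\le C\mathbf r+C\int_0^te$. So $e\le C\mathbf r$, and the claim follows.

(ii) Let $y=\mathbf r+\av{(1\wedge X)^2}^{1/2}+\av{W^2}^{1/2}$, so that $e\le Cy$. Use \eqref{eq:XW} where $A_i\le2^k$, and the bound $1\wedge X_i\le1$ elsewhere. Taking $L^2$ norms over the labels and applying Gronwall's inequality, we find $C_1\ge1$ such that
\[
y(t)\le C_1\big(y(s)+e^{-H_k}\big)e^{C_12^k(t-s)},\qquad k\le k_1 .
\]
Put $\tau_k=(H_k-H_{k-1}-\log2C_1)/(C_12^k)$. If $y(s)\le e^{-H_k}$, then $y\le e^{-H_{k-1}}$ up to time $T\wedge(s+\max(\tau_k,0))$.

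Choose $k_0$ with $e^{-H_{k_0}}\le\varepsilon$. Summation by parts shows that $\sum_{k_0<k\le k_1}\tau_k\to\infty$ as $k_1\to\infty$. Choose $k_1$ so that this sum exceeds $T$, and let $\delta=e^{-H_{k_1}}$. Then $y(0)\le e^{-H_{k_1}}$. Descending from $k_1$ to $k_0$ gives $y(T)\le\varepsilon$.
\end{proof}

Under \eqref{eq:log} we shall apply (ii) with
\begin{equation}\label{eq:Hk}
H_k=\min\Big\{2^k,\ -\tfrac12\log\rho\big(1+T+|\alpha|>2^k\big)\Big\}.
\end{equation}
The series $\sum2^{-k}H_k$ diverges. This is clear if $H_k=2^k$ infinitely often. Otherwise it follows from \eqref{eq:log} by dyadic comparison.

\begin{lemma}[Compactness]\label{lem:compact}
Consider a sequence of trajectories with $\av{A^2}\le\Lambda$ and $\mathbf r\to0$, whose initial distributions converge weakly to $(\mu_{in},\nu_{in})$. Along a subsequence, the distributions converge weakly at every $t\le T$ to a solution of \eqref{eq:pde}. The generators converge pointwise and boundedly.
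\end{lemma}

\begin{proof}
By \eqref{eq:traj}, $\av{|\theta(t)-\theta(s)|}+\av{|\omega(t)-\omega(s)|}\le C(|t-s|+\mathbf r)$. So the distributions are tight and asymptotically equicontinuous in the bounded Lipschitz metric. A subsequence converges at every time to a continuous curve $(\mu,\nu)$.

Since $\alpha$ is uniformly integrable, $G_t$ and $F_t$ converge pointwise and boundedly to the fields $G_t^\infty,F_t^\infty$ of this curve. Hence $\delta=\int_0^T(\|G_t-G_t^\infty\|+\|F_t-F_t^\infty\|)\,dt\to0$.

Let $\Psi_t$ be the characteristic flow of the limit fields. By Lemma~\ref{lem:lip} and the Lipschitz property of $\Gamma$, it exists by Picard iteration and is continuous in the initial point. Gronwall's inequality gives
\[
|\theta_i(t)-\Psi_t\theta_i(0)|\le Ce^{\lambda_1TA_i}(r_i+A_i\delta),\qquad|\omega_l(t)-\Psi_t\omega_l(0)|\le C(r_l+\delta).
\]
The right sides tend to zero in measure on the labels. So $(\mu(t),\nu(t))$ is the push-forward of $(\mu_{in},\nu_{in})$ by $\Psi_t$.
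\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
By Lemma~\ref{lem:res} below and the law of large numbers, there are realizations of the algorithm, with $N\to\infty$, that satisfy the hypotheses of Lemma~\ref{lem:compact}. This gives a solution on $[0,T]$. The second moment of $\alpha$ stays finite, so the construction can be repeated. For uniqueness, apply Proposition~\ref{prop:stab}(ii) with \eqref{eq:Hk}, $\mathbf r=0$ and arbitrary $\varepsilon$.
\end{proof}

\section{Continuous time approximation of parameter dynamics}\label{sec:approx}

The labels are now $1\le i\le N$ and $1\le l\le M$, with uniform measures. We write $\E_0$ for expectation conditional on the initialization.

\begin{lemma}\label{lem:res}
The algorithm is a trajectory. On the event $\av{A^2}\le\Lambda$, its residuals satisfy
\[
\E_0r_i^2\le CA_i^2/N,\qquad \E_0r_l^2\le C/N .
\]
If $P_*$ has compact support, then also $\E_0r_i^p\le C_pA_i^pN^{-p/2}$ for all $p\ge2$. The bounds on $r_i$ hold for each unit separately, with $A$ computed from the output weight of that unit.
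\end{lemma}

\begin{proof}
Each step changes $\alpha_i$ by at most $C_0\Delta t$. For $t\in[t_n,t_{n+1})$,
\[
\mathcal R_i(t)=\Delta t\sum_{m<n}\big(v^\Theta_{F^m}(\theta_i^m,z^m)-V^\Theta_{F^m}(\theta_i^m)\big)
+\sum_{m<n}\int_{t_m}^{t_{m+1}}\big(V^\Theta_{F^m}-V^\Theta_{F_s}\big)(\theta_i^m)\,ds-\int_{t_n}^tV^\Theta_{F_s}(\theta_i^n)\,ds .
\]
The first sum is a martingale with $O(N)$ increments bounded by $C\Delta t\,A_i|\bar z^m|$. Its maximum is controlled by the inequalities of Doob and Burkholder. In the second sum, $\|F^m-F_s\|\le CN^{-1}\sum(1+|x|)$, where $x$ runs over the $n_c$ data samples of round $m$. So the last two terms are $O(A_i/N)$ in $L^2$, and in every $L^p$ if $P_*$ has compact support. This argument applies to each unit separately.

By the appendix, $\omega_l$ is the image under $\Gamma$ of the step path whose jumps are the unclipped increments $\frac hMv^\Omega$. Since $h/M=\gamma_c\Delta t/n_c$, the residual $\mathcal R_l$ is a martingale with $O(N)$ increments of size $O(1/N)$ in $L^2$, up to an error $O(1/N)$.
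\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The neurons $(\hat\theta,\hat\omega)$ form a trajectory with zero residual. Whenever $(\bar\theta,\bar\omega)$ is defined, let $\bar G_s,\bar D_s$ be its empirical networks, and let $G_s^\infty,D_s^\infty$ be the networks of $(\mu,\nu)$. Put
\[
\Xi_1=\int_0^T\Big(\|\bar G_s-G_s^\infty\|+\|(\nabla\bar D_s-\nabla D_s^\infty)\circ G_s^\infty\|\Big)ds .
\]
By independence, $\E\,\Xi_1^2\le C/N$. By Lemma~\ref{lem:lip}, on the event $\av{A^2}\le\Lambda$ the neurons $(\bar\theta,\bar\omega)$ form a trajectory with $r_i\le CA_i\Xi_1$ and $r_l\le C\Xi_1$.

Let $X,W$ be the differences between the algorithm and either comparison system. Without any condition on the initialization, we have
\begin{equation}\label{eq:crude}
X_i(T)\le CA_i\Xi_2,\qquad W_l(T)\le C,\qquad \Xi_2=1+\Delta t\sum_{t_{n+1}\le T}|\bar z^n| .
\end{equation}
The variable $\Xi_2$ is independent of the initialization and has moments bounded uniformly in $N$.

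(i) Take $\lambda_0=9\lambda_1$. Then $A^2e^{2\lambda_1TA}$ has a finite fourth moment. Let $\Lambda$ be one plus its mean, and let $\Omega_0=\{\av{A^2e^{2\lambda_1TA}}\le\Lambda\}$. The fourth moment inequality gives $\Pp(\Omega_0^c)\le CN^{-2}$. Proposition~\ref{prop:stab}(i) and the residual bounds show that $\Omega_0$ contributes at most $C/N$ to $\E[\av{X^2}+\av{W^2}]$. By \eqref{eq:crude}, its complement contributes at most
\[
C\,\E\big[\one_{\Omega_0^c}\av{A^2}\big]\le C(\E A^4)^{1/2}\,\Pp(\Omega_0^c)^{1/2}\le C/N .
\]

(ii) Take $\Lambda=1+\E A^2$ and $H_k$ from \eqref{eq:Hk}. For fixed $\varepsilon$, Proposition~\ref{prop:stab}(ii) has finitely many hypotheses, and they hold with probability tending to one. So $\av{(1\wedge X(T))^2}+\av{W(T)^2}\to0$ in probability. By \eqref{eq:crude}, for every $R$,
\[
\E\av{X(T)^2}\le CR^2\,\E\big[\Xi_2^2\av{(1\wedge X(T))^2}\big]+C\,\E[A^2\one_{A>R}] .
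\]
Let $N\to\infty$ and then $R\to\infty$.

(iii) Work on $\Omega_1=\{\av{A^2}\le1+\E A^2\}$, whose probability tends to one. Define $\Upsilon_s$ and $\hat\Upsilon_s$ as $\Upsilon$, using $(\mu_N,\nu_N)(s)$ and $(\hat\mu_N,\hat\nu_N)(s)$. Let $\mathsf M(t)$ be the average of the $\alpha^1$-components of the $\mathcal R_i(t)$. By \eqref{eq:traj},
\[
\mathsf M(t)=\int\alpha^1\,d\big(\mu_N(t)-\hat\mu_N(t)\big)+\int_0^t\E_z[\Upsilon_s-\hat\Upsilon_s]\,ds .
\]
Lemma~\ref{lem:lip}, applied to optimal couplings, gives $\|\Upsilon_s-\hat\Upsilon_s\|\le Cd_N(s)$. Hence
\[
\E[\one_{\Omega_1}\mathsf M(t)^2]\le C\sup_{s\le T}\E\,d_N(s)^2 .
\]
On the other hand, up to $O(1/N)$ in $L^2$, $\mathsf M(t)$ is a martingale with increments $-\Delta t(\Upsilon^n(z^n)-\E_z\Upsilon^n)$, where $\Upsilon^n=F^{n,1}\av{\sigma(w^{n,1}\cdot\bar z)}$. For $t_{n+1}\le t$, Lemmas~\ref{lem:lip} and \ref{lem:res} and the law of large numbers give $\E[\one_{\Omega_1}\|\Upsilon^n-\Upsilon\|^2]\le Ct^2+o(1)$. For a small fixed $t$ and large $N$, it follows that $\E[\one_{\Omega_1}\mathsf M(t)^2]\ge\frac12t\,\Delta t\operatorname{Var}\Upsilon$.
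\end{proof}

\section{Failure of the mean field approximation}\label{sec:fail}

We now prove Theorem~\ref{thm:converse} for the data of Section~\ref{sec:example}. If \eqref{eq:log} fails, we use scales with $\sum\ell_{k+1}/B_k<\infty$.

Fix $\vartheta\in(0,\frac1{10}]$. For each large $k$ choose $N=N_k$, with $M$ an integer, such that $\log N=\ell_k/\vartheta+O(1)$. All limits are taken as $k\to\infty$, and all $o(1)$ terms are deterministic. Write
\[
B=B_k,\qquad B_-=B_{k-1},\qquad t_\circ=\frac{\log B}{\kappa B},\qquad t_*=\Big(\frac12-\vartheta\Big)\frac{\log N}{\kappa B}.
\]
By Lemma~\ref{lem:scales},
\[
m_k\asymp N^{-\vartheta},\qquad B=N^{o(1)},\qquad B_-t_*=o(\log N),\qquad N\sum_{i>k}m_i\to0 ,
\]
and $t_*$ is bounded. Fix $T\ge1$ with $t_*\le T$ for all large $k$.

\subsection{Preliminary estimates}
In this section $A$ and $r$ refer to single units, and the average over the generator is $1/N$ times the sum over all $KN$ units. The index $i$ denotes a level. Let $\zeta=B^{1/8}N^{-1/2}$. There are a constant $\Lambda$ and a sequence $\eta=N^{-1/2+o(1)}$, $\eta\ge\zeta$, such that the following event $\mathcal G$ has probability tending to one.
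\begin{itemize}
\item We have $\av{A^2}\le\Lambda$. No unit has level greater than $k$. For each $i\le k$, the number of units of level $i$ lies in $[Nm_i/2,\,2Nm_i]$.
\item Each of $\mathbf r$, $\sup|G_{\mu_N(0)}-G_{in}|$ and $\sup|\nabla D_{\nu_N(0)}-\nabla D_{\nu_{in}}|$ is at most $\zeta$.
\item Every active unit has $r\le\eta$.
\end{itemize}
The first item follows from the law of large numbers and Chebyshev's inequality. For the second, use Lemma~\ref{lem:res}, and note that the initial networks are combinations of finitely many fixed functions whose coefficients have variance $O(1/N)$. For the third, Lemma~\ref{lem:res} with large $p$ and a union bound give $r\le N^{-1/2+\delta}$ for any fixed $\delta>0$; then let $\delta\to0$ slowly.

Fix $i_0$ so large that the units of level $i\ge i_0$ satisfy $A\le2B_i$ and $B_i/2\le|\alpha(t)|\le2B_i$ on $[0,T]$. We call these units \emph{heavy} and all others \emph{light}. Units of level $k$ are \emph{top} units.

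When we follow a heavy unit with $\alpha<0$, we write $(\alpha,w)$ for $(-\alpha,-w)$. This changes neither the update rule for $w$, nor $|\Phi(w)|$, nor $\alpha\chi(w)$. So every heavy unit has $\alpha>0$ and starts from $w_0$.

For each unit let $u(t)=1\wedge\sup_{s\le t}|w(s)-w(0)|$. Define the nondecreasing functions
\begin{gather*}
S=\av{Au\,\one_{\rm heavy}},\qquad U=\max_{\rm top}u,\qquad y=\av{u^2\,\one_{\rm not\ top}}^{1/2},\\
\epsilon(t)=\zeta+\av{Au(t)}+\big\langle\sup_{s\le t}|\alpha(s)-\alpha(0)|\big\rangle+\big\langle\sup_{s\le t}|\omega(s)-\omega(0)|\big\rangle,\qquad I(t)=\int_0^t\epsilon .
\end{gather*}
On $\mathcal G$, as in Lemma~\ref{lem:lip},
\begin{equation}\label{eq:Feps}
|G_t(z)-G_{in}(z)|+|F^j_t(z)-f(z_1)|\le C\epsilon(t)|\bar z| .
\end{equation}
The same bound holds for $F^n$, with $\epsilon(t_{n+1})$. Consequently every unit satisfies
\begin{equation}\label{eq:unit}
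\begin{aligned}
\Big|w(t)-w(0)+\int_0^t\alpha\nabla\Phi(w)\Big|&\le r+CAI(t),\\
|\alpha(t)-\alpha(0)|&\le r+C\int_0^t(u+\epsilon).
\end{aligned}
\end{equation}
Write $\Pi(t)=\Pi[\mu_N(t)]$.

\begin{lemma}\label{lem:apriori}
On $\mathcal G$, for $t\le T$ and every $j$,
\begin{gather}
\epsilon\le C(\zeta+S),\qquad S\le C(\zeta+t),\label{eq:a1}\\
y+\epsilon\le Ce^{CB_-t}(\zeta+Bm_kU),\label{eq:a2}\\
\Pi=\av{\alpha\chi(w)\one_{\rm heavy}}+O(\zeta+I),\qquad -\E_z[z_1F_t^j]=\Pi+O(\zeta+I+\epsilon^2).\label{eq:a3}
\end{gather}
\end{lemma}

\begin{proof}
A light unit satisfies $A|\nabla\Phi(w)|\le C|w-w(0)|$ when $|w-w(0)|\le1$. This is clear for background units and for levels below $i_0$, since their $A$ is bounded. For dormant units, $|\sigma''(s)|\le e^s$ gives $|\nabla^2\Phi|\le C/A$ on that ball. So \eqref{eq:unit} and Gronwall's inequality, applied until the unit leaves the ball, give $u\le C(r+AI)$.

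By \eqref{eq:unit}, the averaged change of $\alpha$ is at most $C(\zeta+I)$. The same holds for $\omega$, because $V^\Omega_{G_{in}}=0$ and so $|V^\Omega_{G_t}|\le C\epsilon$. Altogether,
\begin{equation}\label{eq:light}
\epsilon-S\le C(\zeta+I).
\end{equation}
Since $S$ is nondecreasing, Gronwall's inequality gives the first bound in \eqref{eq:a1}. The second follows from $u\le r+CAt$.

Every unit that is not a top unit satisfies $u\le r+C\int_0^t(B_-u+A\epsilon)$. Hence $y\le C\zeta+C\int_0^t(B_-y+\epsilon)$. By \eqref{eq:a1}, $\epsilon\le C(\zeta+y+Bm_kU)$. Gronwall's inequality gives \eqref{eq:a2}.

At time zero the heavy units contribute nothing to $\Pi$, and $\Pi(0)=O(\zeta)$. The contribution of the light units changes by at most $C(\epsilon-S)$. This proves the first identity in \eqref{eq:a3}.

Finally, by \eqref{eq:light}, replacing the discriminator by $D_{\nu_{in}}$ changes $F_t$ by $O(\zeta+I)$. Taylor's formula and \eqref{eq:Feps} then give
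\[
F_t^j(z)=f(z_1)-q(z_1)\Big(\sum_{j'}G_t^{j'}(z)-g(z_1)\Big)+O\big(\zeta+I+\epsilon^2|\bar z|^2\big).
\]
Multiply by $-z_1$ and integrate, using that $f$, $q$ and $g$ are even.
\end{proof}

\subsection{The noise chooses a direction}

\begin{proposition}\label{prop:onset}
There is a symmetric random variable $Z$, independent of the initialization, such that with probability tending to one $Z\ne0$ and
\begin{align}
U(t)&\le N^{-1/2+o(1)}e^{\kappa Bt}&&\text{for }t\le t_*,\label{eq:o1}\\
\sgn(Z)\,\beta(t)&\ge N^{-1/2}e^{\kappa Bt}&&\text{for }t_\circ\le t\le t_*\text{ and every top unit.}\label{eq:o2}
\end{align}
\end{proposition}

\begin{proof}
\emph{Upper bound.} Work on $\mathcal G$ and on $[0,t_*]$. By \eqref{eq:a2}, $\epsilon\le N^{-1/2+o(1)}+N^{-\vartheta+o(1)}U$. By \eqref{eq:kappa} and \eqref{eq:unit}, up to the first time at which $U$ exceeds $N^{-\vartheta/2}$,
\[
U(t)\le\eta+(B+C)\int_0^t(\kappa U+CU^2+C\epsilon)\le N^{-1/2+o(1)}+(\kappa B+C)\int_0^tU .
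\]
This gives \eqref{eq:o1} up to and including that time. The right side of \eqref{eq:o1} is at most $N^{-\vartheta+o(1)}$, so that time is not reached before or at $t_*$. From \eqref{eq:a2} and \eqref{eq:unit} we also obtain
\begin{equation}\label{eq:o3}
\begin{aligned}
y+\epsilon&\le Ce^{CB_-t}\zeta+N^{-1/2-\vartheta+o(1)}e^{\kappa Bt},\\
\max_{\rm top}|\alpha(t)-\alpha(0)|&\le N^{-1/2+o(1)}e^{\kappa Bt}.
\end{aligned}
\end{equation}

\emph{Linearization.} Consider a top unit in coordinate $j$, with $a=\alpha(0)\in[B,B+1)$. Put
\[
\xi^n=-\sigma'(1)f(z_1^n)z_1^n,\qquad
\mathsf X^n(z)=-\big(\alpha^nF^{n,j}(z)\sigma'(w^n\cdot\bar z)-a\,\sigma'(1)f(z_1)\big)z_1 .
\]
The $\xi^n$ are independent, identically distributed and symmetric, with positive finite variance. The update of $\beta$ reads
\[
\beta^{n+1}=(1+\kappa a\Delta t)\beta^n+a\Delta t\,\xi^n+\Delta t\,\mathsf d^n+\Delta t\,\mathsf m^n,
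\]
where $\mathsf d^n=\E_z\mathsf X^n-\kappa a\beta^n$ and $\mathsf m^n=\mathsf X^n(z^n)-\E_z\mathsf X^n$. Let $p_n(a)=(1+\kappa a\Delta t)^{-n-1}$. Since $B^2\Delta t\to0$, we have $p_n(a)\asymp e^{-\kappa Bt_n}$ uniformly for $t_n\le T$. Solving the recursion,
\[
p_{n-1}(a)\beta^n=Z_n(a)+\Delta t\sum_{m<n}p_m(a)(\mathsf d^m+\mathsf m^m),\qquad Z_n(a)=a\Delta t\sum_{m<n}p_m(a)\xi^m .
\]
We estimate the two error sums for $t_n\le t_*$.

On $\mathcal G$, \eqref{eq:kappa}, \eqref{eq:Feps}, \eqref{eq:o1} and \eqref{eq:o3} give
\[
|\mathsf d^m|\le CB\big(\epsilon(t_{m+1})+U(t_m)^2\big)+C|\alpha^m-a|\,U(t_m)
\le CBe^{CB_-t_m}\zeta+N^{-1/2-\vartheta+o(1)}e^{\kappa Bt_m}.
\]
As $B_-=o(B)$, it follows that $\Delta t\sum_mp_m(a)|\mathsf d^m|\le C\zeta$.

The norm $\|\mathsf X^m\|$ is known before $z^m$ is drawn. By the same estimates, on $\mathcal G$ it is at most $N^{-1/2+\vartheta/4}e^{\kappa Bt_m}$. Replace $\mathsf m^m$ by zero whenever this bound fails. Conditionally on the initialization, the resulting sum $\Delta t\sum p_m(a)\mathsf m^m$ is a martingale with variance at most $CN^{-2+\vartheta/2}$. By Doob's inequality, its maximum exceeds $N^{-1/2}$ with probability at most $CN^{-1+\vartheta/2}$. On $\mathcal G$ there are $O(N^{1-\vartheta})$ top units. So with probability tending to one, for all top units and all $t_n\le t_*$,
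\begin{equation}\label{eq:lin}
p_{n-1}(a)\beta^n=Z_n(a)+O(\zeta).
\end{equation}

\emph{The main term.} Let $n_\circ=\lfloor t_\circ/\Delta t\rfloor$ and $Z=Z_{n_\circ}(B)$. Since $B\Delta t\to0$ and $Bt_\circ\to\infty$, Lindeberg's theorem shows that $Z/\sqrt{B\Delta t}$ converges in law to a nondegenerate Gaussian. So $|Z|\ge B^{1/4}N^{-1/2}$ with probability tending to one.

We have $|\partial_a(ap_m(a))|\le C(1+Bt_{m+1})e^{-\kappa Bt_m}$. Doob's inequality therefore gives
\[
\E\max_{t_n\le t_*}|\partial_aZ_n(a)|^2\le\frac C{BN},\qquad
\E\max_{n\ge n_\circ,\ t_n\le t_*}|Z_n(B)-Z|^2\le\frac{CB}Ne^{-2\kappa Bt_\circ}=\frac C{BN}.
\]
Integrate the first bound over $a\in[B,B+1]$. With probability tending to one, $|Z_n(a)-Z|\le N^{-1/2}$ for all such $a$ and all $n\ge n_\circ$ with $t_n\le t_*$. Since $\zeta=o(B^{1/4}N^{-1/2})$, \eqref{eq:lin} gives \eqref{eq:o2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(i)]
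Let $\varphi:\R\to[-1,1]$ be odd and $1$-Lipschitz, equal to $0$ on $[0,B/4]$ and to $1$ on $[B/2,\infty)$. In the original coordinates, with $\beta^j=w^j\cdot e_1$, define
\[
\psi(\theta)=\sum_j\varphi(\alpha^j)\,\sgn(\beta^j)\,\big(1\wedge|\beta^j|^2\big).
\]
Its Lipschitz constant is bounded independently of $k$.

By \eqref{eq:o2}, the top units contribute at least $cN^{-3\vartheta}$ to $\sgn(Z)\int\psi\,d\mu_N(t_*)$. Any other unit with $\varphi(\alpha)\neq0$ is dormant, so it starts from $\beta=0$. By \eqref{eq:o3}, these units contribute at most $y(t_*)^2\le N^{-4\vartheta+o(1)}$ in absolute value. Hence, with probability tending to one,
\[
\sgn(Z)\int\psi\,d\mu_N(t_*)\ge cN^{-3\vartheta}.
\]
The measure $\hat\mu_N(t_*)$ depends only on the initialization, while $Z$ is symmetric and independent of it. So $\sgn(Z)\int\psi\,d\hat\mu_N(t_*)\le0$ with probability at least $\frac12$. We conclude that $\E\,d_N(t_*)^2\ge cN^{-6\vartheta}$ along $N=N_k$. Take $\vartheta<p/6$.
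\end{proof}

\subsection{The cascade}
Assume now that \eqref{eq:log} fails, and take $\vartheta=\frac1{10}$. Then $\ell_k=o(B_k)$, so $t_*\to0$ and we may take $T=1$.

\begin{proposition}\label{prop:cascade}
There is $T_0>0$ such that, for every $t\in(0,T_0]$, there is $c(t)>0$ with
\[
\Pp\big(\sgn(Z)\,\Pi(t)\ge c(t)\big)\to1 .
\]
\end{proposition}

\begin{proof}
Reversing $z_1$ in all samples and $\beta$ in all units preserves the law of the algorithm, and reverses $Z$ and $\Pi$. So we may work on the event where $\mathcal G$, \eqref{eq:o1} and \eqref{eq:o2} hold and $Z>0$. On this event the argument is deterministic.

For a heavy unit, let $\tilde w$ be $w$ minus its residual, and let $\tilde\beta=\tilde w\cdot e_1$. Then $\tilde w$ is Lipschitz, $|\tilde w-w|\le\eta$, and
\[
\dot{\tilde w}=-\alpha\,\E_z\big[F_t^j\sigma'(w\cdot\bar z)\bar z\big]=-\alpha\big(\nabla\Phi(\tilde w)+O(\epsilon+\eta)\big).
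\]
So Lemma~\ref{lem:unit} applies to $\tilde w$, with $\mathcal E\le CB_i(I+\eta)$ at level $i$.

Let $c_1>0$ be small, to be fixed below. We say that level $i$, and each of its units, is \emph{controlled} at time $t$ if $B_i(I(t)+\eta)\le c_1$. In that case $\mathcal E(t)\le Cc_1\le c_0$. Let $Y(t)$ be the supremum of the negative parts $\tilde\beta(s)_-$, over all $s\le t$ and all heavy units controlled at time $s$. The function $Y$ is continuous and nondecreasing. As long as $Y<\varrho$, Lemma~\ref{lem:unit}(b) shows that a controlled unit which has reached the boundary of the box has $\tilde\beta>0$.

\emph{Step 1: the feedback is positive.} By \eqref{eq:chi}, $\chi\ge|\chi|-C\beta_-$. With Lemma~\ref{lem:unit}(c), this gives for every controlled unit
\[
\chi(w(t))\ge c\,u(t)-C'\big(A(I+\eta)+Y\big).
\]
For the other heavy units $A(I+\eta)>c_1$, so the same inequality holds if $C'$ is large in terms of $c_1$. The constant $c$ does not depend on $c_1$.

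Multiply by $\alpha$, average, and use \eqref{eq:a3}. By \eqref{eq:a1}, $I\le Ct(\zeta+S)$ and $\epsilon^2\le C(\zeta+t)(\zeta+S)$. Hence there is $T_0>0$, depending on $c_1$, such that on $[0,T_0]$
\begin{equation}\label{eq:feedback}
\min\big\{\Pi,\ -\E_z[z_1F_t^j]\big\}\ge c_2S-C'(\eta+Y),
\end{equation}
with $c_2>0$ independent of $c_1$.

Consider a controlled unit that has not yet reached the boundary of the box. By \eqref{eq:Feps},
\[
\dot{\tilde\beta}/\alpha=-\partial_\beta\Phi(\tilde w)-\sigma'(1)\,\E_z[z_1F_t^j]+O\big(\eta+\epsilon|\tilde w-w_0|\big).
\]
By Lemma~\ref{lem:unit}(a) and \eqref{eq:a1},
\[
\epsilon|\tilde w-w_0|\le C(\zeta+T_0)|\tilde\beta|+Cc_1(\zeta+S).
\]
Choose first $c_1$ and then $T_0$ small enough to absorb these terms. Using \eqref{eq:box}, \eqref{eq:feedback} and $\tilde\beta_-\le Y$, we obtain on $[0,T_0]$
\begin{equation}\label{eq:drive}
\dot{\tilde\beta}\ge\alpha\Big(\frac\kappa4\tilde\beta_++c_3S-C_3(\eta+Y)\Big).
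\end{equation}
From now on $c_1$ and $T_0$ are fixed.

\emph{Step 2: no controlled unit moves far the wrong way.} On $[0,t_*]$, the top units have $\tilde\beta_-\le N^{-1/2+o(1)}$. This follows from \eqref{eq:o1} before $t_\circ$ and from \eqref{eq:o2} afterwards. For the lower levels we use \eqref{eq:drive}. As long as $Y<\varrho$ and $t\le t_*$, we get
\[
Y(t)\le N^{-1/2+o(1)}+CB_-\int_0^t(\eta+Y).
\]
Since $B_-t_*=o(\log N)$, it follows that $Y(t_*)\le N^{-1/2+o(1)}$.

On the other hand, \eqref{eq:o2} gives $S(t_*)\ge cBm_kN^{-\vartheta}\ge m_k^2$, and $m_k^2\asymp N^{-1/5}$. Thus $\eta+Y(t_*)=o(m_k^2)$.

After $t_*$, as long as $C_3(\eta+Y)\le c_3S/2$ and $Y<\varrho$, every $\tilde\beta$ covered by \eqref{eq:drive} increases, and the other controlled units have $\tilde\beta>0$. So $Y$ stays constant. As $S$ is nondecreasing and $Y$ is continuous, this persists up to $T_0$. Therefore, on $[t_*,T_0]$,
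\begin{equation}\label{eq:grow}
\eta+Y=o(m_k^2),\qquad \dot{\tilde\beta}\ge cB_i(\tilde\beta_++S),
\end{equation}
the second bound holding for every controlled unit of level $i$ that has not reached the boundary.

\emph{Step 3: each level sets off the next.} We claim that there are constants $i_1\ge i_0$ and $C_4$ such that, for $i_1\le i<k$ and $s\ge t_*$,
\begin{equation}\label{eq:step}
S(s)\ge m_{i+1}^2\quad\text{and}\quad s'=s+C_4\frac{\ell_{i+1}}{B_i}\le T_0\qquad\Longrightarrow\qquad S(s')\ge m_i^2 .
\end{equation}
Suppose first that level $i$ is not controlled at time $s'$. Then $c_1/B_i<I(s')+\eta\le CS(s')$. Since $\log B_i=o(\ell_i)$, this gives $S(s')\ge m_i^2$ for $i\ge i_1$.

Suppose now that it is controlled. By \eqref{eq:grow}, each of its units has $\tilde\beta(s)+m_{i+1}^2\ge\frac12m_{i+1}^2$. This quantity grows exponentially at rate at least $cB_i$ until the unit reaches the boundary. For large $C_4$, every unit of level $i$ has therefore reached the boundary by time $s'$. So $S(s')\ge\frac12B_im_i(\varrho-\eta)\ge m_i^2$ for $i\ge i_1$. This proves \eqref{eq:step}.

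Finally, fix $t\in(0,T_0]$. By Lemma~\ref{lem:scales}, there is $i\ge i_1$ with $C_4\sum_{i'\ge i}\ell_{i'+1}/B_{i'}\le t/2$. For large $k$ we have $t_*\le t/2$. Starting from $S(t_*)\ge m_k^2$ and iterating \eqref{eq:step}, we reach $S(t)\ge m_i^2$. Then \eqref{eq:feedback} and \eqref{eq:grow} give $\Pi(t)\ge\frac12c_2m_i^2$, which does not depend on $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(ii)]
Fix $t\in(0,T_0]$. As before, $\sgn(Z)\,\Pi[\hat\mu_N(t)]\le0$ with probability at least $\frac12$. On $\mathcal G$, Lemma~\ref{lem:lip} applied to an optimal coupling gives $|\Pi(t)-\Pi[\hat\mu_N(t)]|\le Cd_N(t)$. By Proposition~\ref{prop:cascade}, $\liminf_k\E\,d_{N_k}(t)^2>0$.

Next, choose for each large $k$ a realization in $\mathcal G$ with $\Pi(T_0)\ge c(T_0)$, in such a way that the initial empirical measures converge weakly to $(\mu_{in},\nu_{in})$. This is possible because the event $\Pi(T_0)\ge c(T_0)$ has probability tending to $\frac12$. Lemma~\ref{lem:compact} yields a solution of \eqref{eq:pde} with $\Pi[\mu(T_0)]>0$. The realizations with $Z<0$ yield a solution with $\Pi[\mu(T_0)]<0$. Both extend to all times by Theorem~\ref{thm:wp}. The stationary solution has $\Pi=0$, so these three solutions are distinct.
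\end{proof}

\section{Conclusions and future directions}\label{sec:concl}

The guarantees available for the mean field description of WGAN are decided by the tails of the generator's output weights. Exponential moments of all orders give the optimal rate. Divergence of the logarithmic integral gives convergence and uniqueness. The only property of $\hat\mu_N$ needed for the independence argument in Section~\ref{sec:fail} is that it is determined by the initialization. So the failure comes from the randomness of the training itself.

Theorem~\ref{thm:converse} is a worst case statement for each given $\rho$. Its inner weights are concentrated at critical points and depend on the output weights, and the failure is proved along a sequence of widths. We do not know whether the same thresholds apply when the inner weights have a smooth density and are independent of $\alpha$. Our constants also depend on $\gamma_c$. The regime $\gamma_c\to\infty$, and the gradient penalty variant discussed in \cite{DSC}, are not treated here.

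\appendix
\section{Reflection in a box}

Let $Y$ be a real right-continuous path with left limits, with $Y(0)\in[-1,1]$. There is a unique path $X=Y+\eta_--\eta_+$ with values in $[-1,1]$ such that $\eta_\pm$ are nondecreasing, right-continuous, vanish at time zero, and $d\eta_\pm$ is carried by $\{X=\pm1\}$. We write $X=\Gamma(Y)$. With a universal constant $C$,
\[
\sup_{s\le t}|\Gamma(Y)(s)-\Gamma(Y')(s)|\le C\sup_{s\le t}|Y(s)-Y'(s)| ;
\]
see \cite{KLRS}, in particular Corollary 1.6. On $Q$ we apply $\Gamma$ to each coordinate. The following three properties are checked directly from the definition and uniqueness.
\begin{enumerate}
\item For every $s$, $X(s+\cdot)=\Gamma\big(X(s)+Y(s+\cdot)-Y(s)\big)$.
\item If $Y$ is a step path, then so is $X$, and $X(t)=\operatorname{clip}\big(X(t-)+Y(t)-Y(t-)\big)$.
\item If $Y$ is absolutely continuous, then $X$ is the unique absolutely continuous path in $Q$ with $X(0)=Y(0)$ and $\dot X=\operatorname{Proj}_{\pi_Q(X)}\dot Y$ almost everywhere.
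\end{enumerate}

\end{document}
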